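\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Hk}{\mathcal{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Support bounds via determinants]{The linear support bound for
supercuspidal matrix coefficients via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 16R10}
\keywords{Supercuspidal representations, matrix coefficients, Hecke algebras,
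Capelli polynomials}

\begin{abstract}
Let $G$ be the group of points of a connected reductive group over a
non-archimedean local field. Glazer, Lapid, Mao and Shusterman proved in
characteristic zero that the supercuspidal matrix coefficients of level $n$
vanish outside an adjoint ball whose radius is linear in $n$ and independent
of the representation. We give a short proof by induction on the rank. It uses
only the basic theory of $p$-adic groups and a lemma on noncommutative
determinants, and it is valid in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-archimedean local field of any characteristic. We
write $\OO$ for its ring of integers, $\pp=\varpi\OO$ for the maximal ideal,
and $q=\#(\OO/\pp)$. We fix a connected reductive $F$-group $\bG$ and denote
the center of $G=\bG(F)$ by $Z$. All representations are assumed smooth, with
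complex coefficients.

A \emph{standard tower} $J_\bullet$ consists of the subgroups
$J_n=\iota(\pp^n\OO^{\dim\bG})$, $n\ge1$, where $\iota$ is an analytic chart
onto an open subgroup $J_1\subset G$ that turns multiplication into a formal
group law over $\OO$. Its adjoint balls are the sets
\[
B_{J_\bullet}(R)=\{g\in G: gJ_{j+\lfloor R\rfloor}g^{-1}\subseteq J_j
\text{ for all large }j\},\qquad R\ge0.
\]
We give a new proof of the main theorem of \cite{GLMS}.

\begin{theorem}[Linear support bound]\label{thm:main}
One can find $a>0$, depending only on $F$ and $\bG$, and a constant
$b_{J_\bullet}\ge0$ for each standard tower $J_\bullet$, such that
\[
\langle\pi(g)v,v^\vee\rangle=0\qquad
\text{for }g\notin B_{J_\bullet}(an+b_{J_\bullet})
\]
whenever $\pi$ is an irreducible supercuspidal representation of $G$, $n\ge1$,
$v\in\pi^{J_n}$ and $v^\vee\in(\pi^\vee)^{J_n}$.
\end{theorem}

It is convenient to work with matrices. Fix any closed embedding
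$\bG\hookrightarrow\GL_d$, and for integers $n\ge1$ and $R\ge0$ put
\[
K_n=G\cap(1+\pp^n\Mat_d(\OO)),\qquad
B(R)=\{g\in G: g,g^{-1}\in\pp^{-R}\Mat_d(\OO)\}.
\]

\begin{theorem}[Matrix form]\label{thm:matrix}
There is an integer $C\ge1$ such that, for all $n\ge1$ and all irreducible
supercuspidal representations of $G$, the matrix coefficients between
$K_n$-fixed vectors vanish outside $ZB(Cn)$.
\end{theorem}

A bound of this kind is called property (PSC) in \cite{FLM}, where it is
obtained for representations compactly induced from cuspidal representations
of open subgroups compact modulo the center. Lapid \cite{Lap} proved it for
$\GL_d$ by means of Rankin--Selberg integrals. For general $G$, Bernstein's
method \cite{Ber} gives a radius that is uniform in $\pi$ but exponential in
$n$, while Aizenbud--Gourevitch--Kazhdan--Sayag \cite{AGKS} give a linear
radius with a constant depending on $\pi$. Theorem~\ref{thm:main} in
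characteristic zero is due to Glazer--Lapid--Mao--Shusterman
\cite[Theorem~1.1]{GLMS}. Their proof combines motivic integration with
Clozel's proof of Howe's conjecture and the theorems of Harish-Chandra and
Deligne on characters.

The proof below involves no characters, orbital integrals or model theory, and
it takes no quantitative result from the literature. It treats one group at a
time, so it does not recover the additional uniformity in algebraic families
proved in \cite[Theorem~1.2]{GLMS}.

The argument has two ingredients. Each simple root $\alpha$ gives a Hecke
operator $T_\alpha$ of level $n$. Assume Theorem~\ref{thm:matrix} for the
proper Levi subgroups. The first ingredient says that on a representation
induced from a supercuspidal representation of such a subgroup, the powers
\[
T_\alpha^{N},\ T_\alpha^{N+1},\ \dots,\ T_\alpha^{N+s}
\]
are linearly dependent, where $N=O(n)$ and $s=O(1)$. This is a variant of the
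analysis of Bruhat strata by Finis--Lapid \cite[\S3]{FL}, which is also used in
\cite[\S\S7--8]{GLMS} to draw consequences from the support bound. A similar
recurrence, with constants depending on the representation, appears in
\cite[\S5]{AGKS}.

The second ingredient closes the induction by passing from induced
representations to supercuspidal ones. The coefficients of the linear relation
vary with the induced representation, but a determinant eliminates them. This
produces cusp forms supported in a ball of radius $O(n)$. If one of them acts
nontrivially on a supercuspidal $\pi$, then every vector in its image is killed
by $T_\alpha^{O(n)}$. Otherwise the same determinants vanish on $\pi$, and
Cramer's rule together with unitarity gives a linear relation on some nonzero
vector of $\pi$. As $T_\alpha$ is nilpotent on $\pi$, that vector too is killed
by $T_\alpha^{O(n)}$. In both cases this also holds for the translates of the
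vector by a maximal compact subgroup, and one such vector controls all matrix
coefficients.

Section~\ref{sec:prelim} sets up the notation and lists the standard facts that
are needed. The two ingredients occupy Sections~\ref{sec:induced}
and~\ref{sec:det}, and Section~\ref{sec:proof} combines them.

\section{Congruence subgroups and Hecke operators}\label{sec:prelim}

For a compact subgroup $H\subset G$, let $e_H$ be its Haar probability measure.
Integrals over $H$ are taken with respect to $e_H$. Constants may depend on
$F$, $\bG$ and the choices made in this section, but never on the level $n$ or
on a representation.

\subsection{Choice of coordinates}

The definitions give $K_n\subseteq B(0)$ and
\begin{equation}\label{eq:balls}
\begin{gathered}
B(R)^{-1}=B(R),\qquad B(R)B(R')\subseteq B(R+R'),\\
gK_{n+2R}g^{-1}\subseteq K_n\qquad(g\in B(R)).
\end{gathered}
\end{equation}
Fix a maximal split torus $\bA$, with Weyl group $W$, and a set $\Delta$ of
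simple roots. Let $K$ be the stabilizer of a special point in the apartment of
$\bA$ in the extended building. We represent the elements of $W$ by elements
of $K$.

A change of basis in $F^d$ shifts levels and radii by bounded amounts, so it
does not affect the validity of Theorem~\ref{thm:matrix}. We may therefore
assume that $\bA$ is diagonal and that $K\subset\GL_d(\OO)$. Indeed, $K$ is the
group of $\OO$-points of a smooth affine model of $\bG$ in which $\bA$ extends
to a split torus \cite[3.4.1, 3.5]{Tits}. This model stabilizes a lattice in
$F^d$ \cite[I.10.4]{Jan}, and the lattice then has a basis of weight vectors.
In particular, $K\subseteq B(0)$ and $K$ normalizes every $K_n$.

\subsection{Contracting elements}

For each $\alpha\in\Delta$, choose a cocharacter $\lambda_\alpha$ of $\bA$ that
pairs positively with $\alpha$ and trivially with the other simple roots, and
put $t_\alpha=\lambda_\alpha(\varpi)$. Let $\Lambda$ be the monoid generated by
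the $t_\alpha$. Every dominant element of the centralizer of $\bA$ lies within
a bounded distance of $Z\Lambda$. Hence the Cartan decomposition
\cite[3.3.3]{Tits} gives an integer $c_0\ge1$ with
\begin{equation}\label{eq:cartan}
G=ZB(c_0)\Lambda K,\qquad t_\alpha\in B(c_0)\quad(\alpha\in\Delta).
\end{equation}

Let $P_\alpha=M_\alpha U_\alpha$ be the standard maximal parabolic subgroup
defined by $\lambda_\alpha$, and let $\bar U_\alpha$ be the opposite unipotent
radical. We drop the index $\alpha$ when it is fixed. The groups $U$, $M$,
$\bar U$ and the big cell $UM\bar U$ are the intersections with $G$ of the
corresponding subsets of $\GL_d(F)$ \cite[Proposition~2.1.8]{CGP}. The Iwahori
factorization in $\GL_d(F)$ therefore gives
\begin{equation}\label{eq:iwahori}
K_n=(K_n\cap U)(K_n\cap M)(K_n\cap\bar U).
\end{equation}
Conjugation by $t$ multiplies each matrix entry by a power of $\varpi$. On the
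nonzero entries of $g-1$, the exponent is nonnegative for $g\in P$, positive
for $g\in U$, and negative for $g\in\bar U$. Thus
\begin{equation}\label{eq:contract}
\begin{gathered}
t(K_n\cap P)t^{-1}\subseteq K_n,\\
t(K_n\cap U)t^{-1}\subseteq K_{n+1},\qquad
t^{-1}(K_n\cap\bar U)t\subseteq K_{n+1}.
\end{gathered}
\end{equation}
For a given level $n$, put $U[r]=t^{-r}(K_n\cap U)t^r$ for $r\in\Z$. By the
same observation, these groups increase with $r$, and
\begin{equation}\label{eq:exhaust}
U\cap B(R)\subseteq U[n+R].
\end{equation}

\subsection{Hecke operators and representations}

Put $e=e_{K_n}$. Let $\Hk$ be the convolution algebra of compactly supported
bi-$K_n$-invariant measures on $G$, which we identify with their densities. It
has the unit $e$ and the involution $f^*(g)=\overline{f(g^{-1})}$. Let $\Hk_R$
be the subspace of measures supported in $B(R)$. Writing $\delta_g$ for the
point mass at $g$, put
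\[
T_\alpha=e\,\delta_{t_\alpha}e\in\Hk_{c_0}.
\]
If $v$ is a $K_n$-fixed vector in any representation, then
\begin{equation}\label{eq:powers}
T^rv=e\,t^rv=e_{U[0]}t^rv=t^re_{U[r]}v\qquad(r\ge0).
\end{equation}
The second equality follows from \eqref{eq:iwahori}, because $t^rv$ is fixed by
$K_n\cap M$ and by $K_n\cap\bar U$. The first then follows by induction on $r$,
because $tU[0]t^{-1}\subseteq K_n$.

Induction is unnormalized. By a \emph{proper induced representation} we mean
$\Ind_Q^G\sigma$, where $Q\ne G$ is a standard parabolic subgroup and $\sigma$
is an irreducible supercuspidal representation of its standard Levi subgroup,
inflated to $Q$. We need three textbook facts, valid for every connected
reductive group over $F$. See \cite[Chapter~VI]{Ren} for the first two and
\cite[\S4.5]{BH} for the third.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} An irreducible supercuspidal representation is admissible, has
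a central character, and has matrix coefficients with compact support modulo
the center. Some unramified twist of it is unitarizable.
\item\label{R2} An irreducible representation is either supercuspidal or embeds
in a proper induced representation.
\item\label{R3} A nonzero element of $C_c^\infty(G)$ acts nontrivially on some
irreducible representation.
\end{enumerate}

\section{Recurrences on induced representations}\label{sec:induced}

The proof of the next proposition adapts \cite[Lemmas~2--5]{FL}. In particular,
the rescaling in Step~1 comes from there. We apply powers of $T$ in place of
unipotent averages, which keeps the level fixed throughout.

\begin{proposition}[A recurrence of bounded order]\label{prop:induced}
Assume Theorem~\ref{thm:matrix} for the proper standard Levi subgroups of $G$.
There is an integer $c_1\ge1$ such that, for all $n\ge1$, all
$\alpha\in\Delta$ and every proper induced representation $I$,
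\[
T_\alpha^{c_1n}\,p(T_\alpha)\,I^{K_n}=0
\]
for some monic polynomial $p$ of degree at most $|W|$.
\end{proposition}

\begin{proof}
Let $I=\Ind_Q^G\sigma$ and let $L$ be the standard Levi subgroup of $Q$. The
elements of $I$ are the smooth functions $\phi$ on $G$ with
$\phi(yg)=\sigma(y)\phi(g)$ for $y\in Q$. For a closed union $Y$ of
$(Q,P)$-double cosets, let $I_Y$ be the space of $\phi\in I^{K_n}$ that vanish
on $Y$. It is stable under $T$, since \eqref{eq:powers} reads
\begin{equation}\label{eq:Tphi}
(T^r\phi)(g)=\int_{U[0]}\phi(gut^r)\,du=\int_{U[r]}\phi(gt^ru)\,du.
\end{equation}
One can pass from $Y=\emptyset$ to $Y=G$ through closed sets by adding one
double coset at a time, in at most $|W|$ steps. So let $Y$ and
$Y'=Y\sqcup QwP$ be closed, with $w\in W$. It suffices to find $z\in\C$ and
$N=O(n)$ such that
\begin{equation}\label{eq:goal}
T^N(T-z)I_Y\subseteq I_{Y'}.
\end{equation}
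Put $S=QwM$ and $K_M=K\cap M$. The Iwasawa decomposition of $M$ with respect to
its parabolic subgroup $M\cap w^{-1}Qw$ gives $S=QwK_M$.

\medskip
\textbf{Step 1}: We shrink the support on $QwP$. The closed set
$Y'\setminus YK_1$ is compact modulo $Q$ and lies in $QwP$. Since the orbit map
$P\to Q\backslash QwP$ is open, the sets $S(U\cap B(c))$, $c\ge0$, form an
increasing open cover of $QwP$. Also $YK_1=Y(K_1\cap\bar U)$ by
\eqref{eq:iwahori}. Hence there is a constant $c$ with
\[
QwP\subseteq Y(K_1\cap\bar U)\ \cup\ S(U\cap B(c)).
\]
Multiply on the right by $t^n$, which preserves $QwP$, $Y$ and $S$. By
\eqref{eq:contract} and \eqref{eq:exhaust} we get
\[
QwP\subseteq YK_n\cup SU[m],\qquad m=2n+c.
\]
Let $\phi\in I_Y$. It vanishes on $YK_n$, so its restriction to $QwP$ is
supported in $SU[m]$. By \eqref{eq:Tphi}, the restriction of $T^r\phi$ is
supported in
\[
SU[m]t^{-r}U[0]=SU[m-r]U[0].
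\]
Put $\psi=T^m\phi$. On $QwP$, all the functions $T^r\psi$, $r\ge0$, are then
supported in $SU[0]=QwK_MU[0]$. A linear combination of them therefore lies in
$I_{Y'}$ as soon as it vanishes on $wK_M$.

\medskip
\textbf{Step 2}: We compute $T^r\psi$ at a point $x\in wK_M$. Put
\[
b=xtx^{-1}=wtw^{-1}\in L,\qquad Q'=x^{-1}Qx,\qquad U'=U\cap Q'.
\]
Note that $t$ normalizes $U'$. We have $P\cap Q'=U'(M\cap Q')$, by the root
decomposition when $x=w$ and by conjugation in general. Since $S=QxM$, it
follows that an element $u\in U$ with $xu\in SU[0]$ lies in $U'U[0]$. Thus the
function $u\mapsto\psi(xt^ru)=\sigma(b^r)\psi(xu)$ on $U[r]$ is supported in
$(U'\cap U[r])U[0]$, and it is right $U[0]$-invariant. Let $\kappa_r$ be the
measure of this set in $U[r]$. It is independent of $x$, because $K_M$
normalizes $U[0]$ and $U[r]$. Now \eqref{eq:Tphi} gives
\[
(T^r\psi)(x)=\kappa_r\int_{U'\cap U[r]}\psi(xt^ru)\,du
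=\kappa_r\int_{U'\cap U[0]}\sigma(xux^{-1})\sigma(b^r)\psi(x)\,du.
\]
As $x$ normalizes $K_n$, the elements $xux^{-1}$ in the last integral lie in
$Q\cap K_n$, and this group fixes both $\psi(x)$ and $(T^r\psi)(x)$. Applying
the projection $\varepsilon=\sigma(e_{Q\cap K_n})$, we obtain
\begin{equation}\label{eq:levi}
(T^r\psi)(x)=\kappa_r\,\varepsilon\sigma(b^r)\varepsilon\,\psi(x).
\end{equation}

\medskip
\textbf{Step 3}: If $b$ is central in $L$, then $z=\kappa_1\sigma(b)$ is a
scalar and \eqref{eq:levi} gives $(T-z)\psi\in I_{Y'}$. So \eqref{eq:goal}
holds with $N=m$.

Otherwise some root of $L$ pairs negatively with $w\lambda$, so $b^r$ has an
eigenvalue of absolute value at least $q^r$ on $\Lie L$. The eigenvalues of an
element of $Z(L)(L\cap B(R))$ on $\Lie L$ have absolute value at most $q^{2R}$.
Let $C_L$ be the constant of Theorem~\ref{thm:matrix} for $L\subset\GL_d(F)$,
and take $r=2C_Ln+1$. Then $b^r\notin Z(L)(L\cap B(C_Ln))$. Since
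$Q\cap K_n\supseteq L\cap K_n$, it follows that
$\varepsilon\sigma(b^r)\varepsilon=0$. Hence $T^r\psi\in I_{Y'}$, and
\eqref{eq:goal} holds with $z=0$ and $N=m+2C_Ln$.
\end{proof}

\section{Determinants and linear dependence}\label{sec:det}

This section is pure algebra. We use only that the subspaces $\Hk_R$ increase
with $R$, contain the unit, and satisfy $\Hk_R^*=\Hk_R$ and
$\Hk_R\Hk_{R'}\subseteq\Hk_{R+R'}$.

Define the determinant of an $m\times m$ matrix over $\Hk$ by
\[
\det(a_{ij})=\sum_{\tau\in S_m}\sgn(\tau)\,
a_{1,\tau(1)}a_{2,\tau(2)}\cdots a_{m,\tau(m)}.
\]
For $m=0$ it is the unit. It is $\C$-multilinear and alternating in the
columns, and it has the usual expansion along the first row. The determinants
below are variants of the Capelli polynomials of the theory of polynomial
identities. The exchange relation \eqref{eq:exchange} is of the kind used in
that theory by Razmyslov and Zubrilin; see \cite[\S2]{KR}.

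Fix $s\ge1$ and a set $X$ of rows $x=(x_0,\dots,x_s)$ with entries in $\Hk_R$.
Call an $\Hk$-module \emph{dependent} if there is a nonzero
$(z_0,\dots,z_s)\in\C^{s+1}$ such that $\sum_jz_jx_j$ annihilates it for every
$x\in X$.

\begin{lemma}[The determinant alternative]\label{lem:det}
Let $E\ne0$ be a finite-dimensional Hilbert space carrying a unital
$*$-representation of $\Hk$, and put $R'=(s+1)(2s)^{s+1}R$. At least one of the
following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{alt:a} Some $f\in\Hk_{R'}$ annihilates every dependent module, and
$fE\ne0$.
\item\label{alt:b} There are a nonzero $v\in E$ and a nonzero
$(z_0,\dots,z_s)\in\C^{s+1}$ such that $\sum_jz_jx_jyv=0$ for all $x\in X$ and
$y\in\Hk_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R_m=(2s)^mR$. Let $X_m$ consist of those rows $xy=(x_0y,\dots,x_sy)$, with
$x\in X$ and $y\in\Hk$, whose entries lie in $\Hk_{R_m}$. For $0\le m\le s+1$,
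consider the matrices formed by $m$ rows from $X_m$. The \emph{leading minor}
of such a matrix is the determinant of its columns $0,\dots,m-1$, and lies in
$\Hk_{mR_m}$. Choose a matrix whose leading minor $D$ satisfies $DE\ne0$, with
$m$ as large as possible. This is possible because $m=0$ qualifies.

Suppose that $m=s+1$. On a dependent module, the columns of the matrix satisfy
a nontrivial linear relation over $\C$, so $D$ acts by zero. Thus \ref{alt:a}
holds with $f=D$.

Suppose that $m\le s$. For $0\le j\le m$, let $D_j$ be $(-1)^j$ times the
determinant of the columns $0,\dots,m$ with column $j$ omitted. In particular,
$D_m=\pm D$. Place a row $x\in X_{m+1}$ on top of the matrix. By the maximality
of $m$, the new leading minor annihilates $E$. Expanding it gives
\begin{equation}\label{eq:cramer}
\sum_{j=0}^m x_jD_j=0\quad\text{on }E\qquad(x\in X_{m+1}).
\end{equation}
We claim that
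\begin{equation}\label{eq:exchange}
D_iD^*D_j=D_jD^*D_i\quad\text{on }E\qquad(0\le i<j\le m).
\end{equation}
For $0\le l\le m$, let $D'_l$ be obtained from the signed determinant $D_i$ by
putting column $l$ in the place of column $j$. By alternation, $D'_j=D_i$,
$D'_i=-D_j$, and the other $D'_l$ vanish. On the other hand, $D'_l$ is a sum of
terms $\pm hx_lh'$, where $x$ is a row of the matrix, $h$ and $h'$ are products
of at most $m-1$ entries, and only the index on $x$ depends on $l$. The row
$xh'D^*$ has entries in $\Hk_{2mR_m}$, so it belongs to $X_{m+1}$. Apply
\eqref{eq:cramer} to this row, multiply on the left by $\pm h$, and sum over the
terms. The result is $\sum_lD'_lD^*D_l=0$ on $E$, which is
\eqref{eq:exchange}.

By \eqref{eq:exchange}, the operators $D_jD^*$ on $E$ commute. The operator
$D_mD^*=\pm DD^*$ is self-adjoint and nonzero, so it has a nonzero eigenvalue.
Hence there is a nonzero $v\in E$ with $D_jD^*v=z_jv$ for $0\le j\le m$, where
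$z_m\ne0$. Put $z_j=0$ for $j>m$. If $x\in X$ and $y\in\Hk_0$, then
$xy\in X_{m+1}$. Evaluating \eqref{eq:cramer} for this row on the vector $D^*v$
gives \ref{alt:b}.
\end{proof}

\section{Proof of the support bound}\label{sec:proof}

We first record two elementary estimates.

\begin{lemma}[Cusp forms of small support]\label{lem:cusp}
If $f\in\Hk_R$ annihilates every proper induced representation, then
$T_\alpha^{n+2R}f=0$ for all $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
By \ref{R2} for $M$ and induction in stages, $f$ annihilates $\Ind_P^G\tau$ for
every irreducible representation $\tau$ of $M$. By \ref{R3} for $M$, the
equivariant maps from $C_c^\infty(M)$ to such $\tau$ separate points. So $f$
annihilates $\Ind_P^GC_c^\infty(M)=C_c^\infty(U\backslash G)$. Evaluating at
the identity, we see that $f$ integrates to zero against every function in this
space. That is, $\int_Uf(ug)\,du=0$ for all $g\in G$.

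Put $r=n+2R$. For $g\in B(R)$, the function $u\mapsto f(ug)$ is supported in
$U\cap B(2R)$, which lies in $U[r]$ by \eqref{eq:exhaust}. Hence $e_{U[r]}*f$
vanishes on $B(R)$. This function is left $U[r]$-invariant and supported in
$U[r]B(R)$, so it is zero. Now apply \eqref{eq:powers} in the left regular
representation.
\end{proof}

The second estimate makes the classical proof of compact support quantitative.
An argument of the same kind is used in \cite[\S\S3--4]{AGKS}.

\begin{lemma}[One vector suffices]\label{lem:vector}
There is an integer $c_2\ge1$ for which the following holds. Let $\pi$ be
irreducible and let $r\ge1$. Suppose that some nonzero $v\in\pi^{K_n}$
satisfies
\begin{equation}\label{eq:good}
T_\alpha^rkv=0\qquad(\alpha\in\Delta,\ k\in K).
\end{equation}
Then $\pi(e)\pi(g)\pi(e)=0$ for $g\notin ZB(c_2r)$.
\end{lemma}

\begin{proof}
By \eqref{eq:powers}, the hypothesis says that $e_{U_\alpha[r]}kv=0$. Using
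\eqref{eq:cartan}, write $g=yak$ with $y\in ZB(c_0)$,
$a=\prod_\beta t_\beta^{r_\beta}\in\Lambda$ and $k\in K$. Suppose that
$r_\alpha\ge r+2c_0$ for some $\alpha$. Each $t_\beta$ normalizes $U_\alpha$,
and $U_\alpha\subseteq P_\beta$. So \eqref{eq:contract} gives
$aU_\alpha[r]a^{-1}\subseteq K_{n+2c_0}$, and by \eqref{eq:balls} the element
$ya$ conjugates $U_\alpha[r]$ into $K_n$. Consequently
\[
e\,gv=e\,ya\,e_{U_\alpha[r]}kv=0.
\]
Thus $e\,gv=0$ unless $g\in ZB(R)$, where $R=c_0+c_0|\Delta|(r+2c_0)$.

Since $\pi$ is irreducible, the vectors $e\,hv$ with $h\in G$ span
$\pi^{K_n}$, and only those with $h\in ZB(R)$ can be nonzero. For such $h$, the
vector $e\,g\,e\,hv$ is the average of $e\,gkhv$ over $k\in K_n$. It therefore
vanishes unless $g\in ZB(2R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We use induction on $|\Delta|$. If $\Delta$ is empty, then $G=ZB(c_0)$ and
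there is nothing to prove. Otherwise Proposition~\ref{prop:induced} applies.

Let $\pi$ be irreducible supercuspidal with $E=\pi^{K_n}\ne0$. An unramified
twist changes neither $E$ nor the supports of matrix coefficients. By \ref{R1}
we may thus assume that $E$ is a finite-dimensional $*$-representation of
$\Hk$. By Lemma~\ref{lem:vector}, it suffices to find a nonzero $v\in E$
satisfying \eqref{eq:good} with $r=O(n)$.

Put $N=c_1n$ and $s=|\Delta|\,|W|$, and apply Lemma~\ref{lem:det} to
\[
X=\{(T_\alpha^N,T_\alpha^{N+1},\dots,T_\alpha^{N+s}):\alpha\in\Delta\},
\qquad R=c_0(N+s).
\]
Since $s$ is a constant, $R'=O(n)$. For every proper induced representation
$I$, the module $I^{K_n}$ is dependent: take for $(z_j)$ the coefficients of
the product, over $\alpha\in\Delta$, of the polynomials in
Proposition~\ref{prop:induced}.

In case \ref{alt:a}, the elements $\delta_kf\in\Hk_{R'}$, $k\in K$, annihilate
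every such $I^{K_n}$, and hence every such $I$. Lemma~\ref{lem:cusp} gives
$T_\alpha^{n+2R'}\delta_kf=0$. So any nonzero $v\in fE$ satisfies
\eqref{eq:good} with $r=n+2R'$.

In case \ref{alt:b}, take $y=\delta_ke\in\Hk_0$. We obtain a nonzero $v\in E$
and a nonzero polynomial $p$ of degree at most $s$ with
\[
p(T_\alpha)T_\alpha^Nkv=0\qquad(\alpha\in\Delta,\ k\in K).
\]
Each $T_\alpha$ is nilpotent on $E$, by \eqref{eq:powers} and the compactness
of supports in \ref{R1}. On $E$, the operator $p(T_\alpha)$ is therefore an
invertible operator times $T_\alpha^j$, for some $j\le s$. So $v$ satisfies
\eqref{eq:good} with $r=N+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an embedding of $\bG$, let $C$ be the constant of
Theorem~\ref{thm:matrix}, and put $a=2C$. Now let $J_\bullet$ be a standard
tower with chart $\iota$. As a map to $\Mat_d(F)$, the chart has injective
differential at $0$. Hence the maximum norms of $\xi$ and $\iota(\xi)-1$ are
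comparable for $\xi$ near $0$, and there is an integer $\ell\ge0$ with
\[
K_{n+\ell}\subseteq J_n,\qquad J_{n+\ell}\subseteq K_n\qquad(n\ge1).
\]
By the first inclusion, supercuspidal matrix coefficients between $J_n$-fixed
vectors are supported in $ZB(R)$ with $R=C(n+\ell)$. For $g\in ZB(R)$ and
$j\ge1$, \eqref{eq:balls} gives
\[
gJ_{j+2R+2\ell}g^{-1}\subseteq gK_{j+2R+\ell}g^{-1}
\subseteq K_{j+\ell}\subseteq J_j.
\]
Thus $ZB(R)\subseteq B_{J_\bullet}(2R+2\ell)$, and the theorem holds with
$b_{J_\bullet}=2(C+1)\ell$.
\end{proof}

\begin{thebibliography}{GLMS26}

\bibitem[AGKS26]{AGKS}
A.~Aizenbud, D.~Gourevitch, D.~Kazhdan, and E.~Sayag,
\emph{Effective results in representation theory of reductive groups over
local fields}, arXiv:2611.04659.

\bibitem[Ber74]{Ber}
I.~N. Bernstein, \emph{All reductive $p$-adic groups are tame},
Funct. Anal. Appl. \textbf{8} (1974), 91--93.

\bibitem[BH06]{BH}
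C.~J. Bushnell and G.~Henniart, \emph{The local Langlands conjecture for
$\mathrm{GL}(2)$}, Grundlehren Math. Wiss., vol.~335, Springer, 2006.

\bibitem[CGP15]{CGP}
B.~Conrad, O.~Gabber, and G.~Prasad, \emph{Pseudo-reductive groups}, second
ed., New Math. Monogr., vol.~26, Cambridge Univ. Press, 2015.

\bibitem[FL19]{FL}
T.~Finis and E.~Lapid, \emph{On the analytic properties of intertwining
operators II: local degree bounds and limit multiplicities},
Israel J. Math. \textbf{230} (2019), 771--793; arXiv:1705.08191.

\bibitem[FLM12]{FLM}
T.~Finis, E.~Lapid, and W.~M\"uller, \emph{On the degrees of matrix
coefficients of intertwining operators}, Pacific J. Math. \textbf{260} (2012),
433--456.

\bibitem[GLMS26]{GLMS}
I.~Glazer, E.~Lapid, Z.~Mao, and M.~Shusterman, \emph{Linear support bounds for
supercuspidal matrix coefficients of $p$-adic groups}, arXiv:2611.27688.

\bibitem[Jan03]{Jan}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed.,
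Math. Surveys Monogr., vol.~107, Amer. Math. Soc., 2003.

\bibitem[KR14]{KR}
A.~Kanel Belov and L.~Rowen, \emph{The Braun--Kemer--Razmyslov theorem for
affine PI-algebras}, arXiv:1405.0730.

\bibitem[Lap18]{Lap}
E.~Lapid, \emph{On the support of matrix coefficients of supercuspidal
representations of the general linear group over a local non-archimedean
field}, arXiv:1802.07154.

\bibitem[Ren10]{Ren}
D.~Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques},
Cours Sp\'ecialis\'es, vol.~17, Soc. Math. France, 2010.

\bibitem[Tit79]{Tits}
J.~Tits, \emph{Reductive groups over local fields}, Automorphic forms,
representations and $L$-functions, Part~1, Proc. Sympos. Pure Math., vol.~33,
Amer. Math. Soc., 1979, pp.~29--69.

\end{thebibliography}

\end{document}
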